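\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.2in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\al}{\alpha}
\newcommand{\lam}{\lambda}
\newcommand{\om}{\omega}
\newcommand{\bom}{\boldsymbol{\omega}}
\newcommand{\vep}{\varepsilon}
\newcommand{\hT}{\widehat{T}}
\newcommand{\hC}{\widehat{C}}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[A dichotomy for random piecewise convex maps]{Invariant measures for random piecewise convex maps without expansion or integrability conditions}
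\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a dichotomy for i.i.d.\ compositions of piecewise convex interval maps, with no assumption of expansion, smoothness or surjectivity and with arbitrary random partitions. Apart from a trivial case, either almost every orbit tends to $0$, or there is a unique absolutely continuous $\sigma$-finite invariant measure, which is conservative and exact. If the first branches have lengths bounded below, the second alternative holds if and only if the Lyapunov exponent at $0$ is non-negative. In particular, the existence theorem of Inoue and Toyokawa holds without its integrability hypothesis. We also give two-sided estimates of the invariant density and necessary and sufficient conditions for the measure to be finite. An example shows that it can be finite when the exponent is zero and one of the maps attracts to $0$.
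\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Two questions come first in the ergodic theory of a random interval map. Does it have an absolutely continuous invariant measure, and is that measure finite? The answers decide whether typical orbits are described by Birkhoff's theorem or by the ratio theorems of infinite ergodic theory \cite{A}. They are usually obtained from expansion and distortion estimates for the map or for a first return map. This paper concerns a class of maps for which convexity can replace all such estimates.

A map of $[0,1]$ is \emph{piecewise convex} if each of its branches is increasing, is convex and starts from the value $0$. Lasota and Yorke \cite{LY} constructed exact invariant probability measures for such maps when the first branch expands and there is no critical point. More general deterministic maps were treated by Inoue \cite{I0,I}; for countably many branches see \cite{IGR} and its references. Inoue and Toyokawa \cite{IT} considered i.i.d.\ compositions of maps with two $C^1$ branches, where the left branch $\tau$ maps $[0,\frac12]$ onto $[0,1]$ and $\tau'>1$ on $(0,\frac12)$. They also indicated extensions to finitely many branches and to non-surjective ones. Their main theorem \cite[Theorem 3.1]{IT} uses the conditions
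\[
\text{(A)}\quad \esssup\tau'(\tfrac12)<\infty,
\qquad\qquad
\text{(B)}\quad \E\,\frac{1}{\frac12-\tau^{-1}(\frac12)}<\infty .
\]
Under (B) it gives a Lebesgue-equivalent, conservative and ergodic $\sigma$-finite invariant measure, and under (A) the density is bounded away from zero. Assuming (A), they find the size of the measure near $0$ when $\tau$ is not random, and they bound it by comparison when $\tau$ is random. More recently, Cui and Lepp\"anen \cite{CL} allowed first branches which contract near $0$. They assume a full first branch, uniform bounds which exclude critical points, and $\E[1/\tau'(0)]<1$. They obtain a bounded invariant density and exponential loss of memory.

We show that none of these hypotheses is needed for existence. Apart from a trivial case, every random piecewise convex map either sends almost every orbit to $0$ or has a unique absolutely continuous $\sigma$-finite invariant measure. This measure is conservative, exact and pointwise dual ergodic (Theorem \ref{Thm1}). When the first branches have lengths bounded below, the second alternative holds exactly when $\E\log\tau'(0)\ge0$ (Theorem \ref{Thm2}). For the maps of \cite{IT}, our results have three consequences. The condition (B) can be deleted. The density is bounded away from zero if and only if $\tau'(\frac12)<\infty$ with positive probability. Finally, the measure is finite if and only if
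\begin{equation}\label{test}
\int_0^1\frac{\E\,\lam\left(S^{-1}[0,x]\right)}{x-\E\,\tau^{-1}(x)}\,dx<\infty,
\end{equation}
where $S$ is the right branch and $\lam$ is the Lebesgue measure.

The best known members of the class are the LSV maps \cite{LSV}, with branches $x(1+(2x)^{\al})$ and $2x-1$. A single LSV map has an invariant density of order $x^{-\al}$ by Thaler's estimates \cite{Th}, and the integrand in \eqref{test} is an averaged form of those estimates. For random $\al$, an invariant probability density exists if $\al<1$ with positive probability \cite{BBD,BQT}. For bounded $\al$, Wang \cite{W} shows that this condition is also necessary. That paper also uses an averaged drift, and it finds the asymptotics of the sample measures at $0$ under a regular variation assumption on the law of $\al$. In \S\ref{ex1} we obtain the order of the density for every law of $\al$, even with a critical point of random order on the right branch.

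We do not use an induced operator. As in \cite{LY}, the starting point is that the transfer operator preserves non-increasing functions. It follows that the conservative part is an interval $(0,c)$. The key observation is that a convex iterate carries one-sided Lebesgue density at a point $x$ to density on the whole interval between $0$ and the image of $x$. This takes the place of bounded distortion. The size of the measure is then read from the balance between the mass entering and the mass leaving $(0,x)$.

\subsection{Notation}
We write $X=[0,1]$ and $L^1=L^1(X,\lam)$. Sets and functions are measurable, and functions are real-valued unless the value $\infty$ is allowed explicitly. For positive functions, $f\lesssim g$ means that $f/g$ is bounded, $f\approx g$ means that $f\lesssim g\lesssim f$, and $f\sim g$ means that $f/g\to1$. For functions of $x$ these symbols refer to $x\to0$ unless a range is given. The letter $M$ denotes a positive constant which may change from line to line. Derivatives of convex and concave functions are right derivatives.

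\subsection{Organization}
The model is defined in \S\ref{sec2}. In \S\ref{sec3} we state and prove the results on existence (Theorems \ref{Thm1} and \ref{Thm2}), on the density (Theorem \ref{Thm3}) and on finiteness (Theorem \ref{Thm4}). Examples and a counterexample are in \S\ref{sec4}.

\section{The model of random piecewise convex maps}\label{sec2}

Let $(\Omega,\nu)$ be a probability space. For each $\om\in\Omega$ we are given a map $T_\om:X\to X$ and intervals $I_{\om,i}=(a_{\om,i},b_{\om,i})\subset X$, $i\ge0$, some of which may be empty.

\begin{definition}
The family $\{T_\om;\nu\}$ is a \emph{random piecewise convex map} if the following conditions hold.
\begin{enumerate}[(1)]
\setcounter{enumi}{-1}
\item The map $(\om,x)\mapsto T_\om x$ and the endpoints $a_{\om,i}\le b_{\om,i}$ are measurable.
\item For each $\om$ the intervals $I_{\om,i}$ are disjoint and have total length $1$. They are numbered so that $a_{\om,0}=0$ and $a_{\om,i}>0$ for $i\ge1$.
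\item On each non-empty $I_{\om,i}$, the map $T_\om$ is convex and strictly increasing, and $T_\om(a_{\om,i}+)=0$.
\item There is no $\delta>0$ such that $T_\om$ is the identity on $(0,\delta)$ for $\nu$-almost every $\om$.
\end{enumerate}
\end{definition}

The condition (3) excludes only the trivial case in which every measure on some $(0,\delta)$ is invariant.

Put $\Prob=\nu^{\N}$ and $m=\Prob\times\lam$. Expectation with respect to $\nu$ or $\Prob$ is denoted by $\E$. For $\bom=(\om_1,\om_2,\dots)$ and $x\in X$, the random orbit is $x_n=T^n_{\bom}x=T_{\om_n}\circ\cdots\circ T_{\om_1}x$. The skew product is $\hT(\bom,x)=(\sigma\bom,T_{\om_1}x)$, where $\sigma$ is the shift. The inverse branches
\[
\psi_{\om,i}(x)=a_{\om,i}+\lam\left(I_{\om,i}\cap T_\om^{-1}[0,x]\right)\qquad(x\in X)
\]
are continuous, non-decreasing and concave, hence absolutely continuous. So preimages of null sets under $T_\om$ and $\hT$ are null. In particular, almost every orbit stays in the open intervals of the successive partitions. The Markov operator of the system and its adjoint are
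\begin{equation}\label{P}
Pf=\E\sum_{i\ge0}(f\circ\psi_{\om,i})\,\psi_{\om,i}',
\qquad P^*u=\E\,[u\circ T_\om],
\end{equation}
where a term of the sum is $0$ wherever $\psi_{\om,i}'=0$. This formula defines $Pf$ at every point of $(0,1)$ for every $f:(0,1)\to[0,\infty]$. The density of $x_n$ under $m$ is $P^n1$, and the transfer operator of $\hT$ acts as $P$ on functions of $x$ alone.

Let $\mathcal D$ be the set of non-increasing right-continuous functions $(0,1)\to[0,\infty]$. Two members of $\mathcal D$ which agree almost everywhere agree everywhere. The next lemma goes back to \cite{LY}.

\begin{lemma}\label{cone}
The set $\mathcal D$ is closed under countable sums, and $P\mathcal D\subset\mathcal D$.
\end{lemma}

\begin{proof}
If $f\in\mathcal D$, each term $(f\circ\psi_{\om,i})\psi_{\om,i}'$ is in $\mathcal D$, because $\psi_{\om,i}$ is continuous, non-decreasing and concave. Sums and integrals of members of $\mathcal D$ are in $\mathcal D$ by monotone convergence.
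\end{proof}

Theorem \ref{Thm1} needs nothing more. For explicit criteria we use the following condition.
\begin{enumerate}
\item[(H1)] There is $b>0$ such that $b_{\om,0}\ge b$ for $\nu$-almost every $\om$.
\end{enumerate}
Under (H1) we write $\tau_\om=T_\om|_{I_{\om,0}}$, $\psi_\om=\psi_{\om,0}$ and $\kappa_\om=\tau_\om'(0+)$. By convexity,
\begin{equation}\label{lin}
\kappa_\om x\le\tau_\om(x)\le x/b\quad(x\in I_{\om,0}),
\qquad bx\le\psi_\om(x)\le x/\kappa_\om\quad(0<x\le1).
\end{equation}
Hence the \emph{Lyapunov exponent at $0$},
\[
\chi=\E\log\kappa_\om\in[-\infty,\log(1/b)],
\]
is well defined. We also put $\Psi_n=\psi_{\om_1}\circ\cdots\circ\psi_{\om_n}$ and $K_n=\kappa_{\om_1}\cdots\kappa_{\om_n}$, so that $\Psi_n(x)\le x/K_n$.

\begin{remark}
Say that the system is in the \emph{two-branch class} if, for almost every $\om$, we have $I_{\om,0}=(0,\frac12)$, $I_{\om,1}=(\frac12,1)$, $\tau_\om(x)>x$ on $(0,\frac12)$ and $\tau_\om(\frac12-)=1$. Every system satisfying the standing conditions (0)--(2) of \cite{IT} is in this class. We do not require the two branches to be independent or $C^1$.
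\end{remark}

\section{Absolutely continuous $\sigma$-finite invariant measures}\label{sec3}

An \emph{absolutely continuous $\sigma$-finite invariant measure} is a non-zero measure $\mu=h\,d\lam$ with $0\le h<\infty$ and $Ph=h$ almost everywhere. It satisfies $\mu(A)=\E\,\mu(T_\om^{-1}A)$ for all $A$. It is \emph{conservative} if $\sum_nP^n1=\infty$ $\mu$-almost everywhere. It is \emph{ergodic} if $P^*1_A=1_A$ implies $\mu(A)=0$ or $\mu(X\setminus A)=0$. See \cite[Chapter 3]{Kre} for equivalent definitions. A set $A$ is \emph{absorbing} if $T_\om x\in A$ for almost every $(\om,x)\in\Omega\times A$. Note that $\{g>0\}$ is absorbing whenever $g\ge0$ and $Pg\le g$.

\begin{theorem}\label{Thm1}
For every random piecewise convex map, exactly one of the following holds.
\begin{enumerate}
\item[(T)] $\sum_nP^n1<\infty$ on $(0,1)$, and $x_n\to0$ for $m$-almost every $(\bom,x)$.
\item[(R)] There is a conservative and ergodic absolutely continuous $\sigma$-finite invariant measure $\mu=h\,d\lam$.
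\end{enumerate}
In the case {\rm(R)}, the following also hold.
\begin{enumerate}[\rm(a)]
\item Every absolutely continuous $\sigma$-finite invariant measure is a multiple of $\mu$.
\item We can take $h\in\mathcal D$. Then $h$ is finite everywhere and $\{h>0\}$ is an interval $C=(0,c)$. Modulo null sets, $C$ is the smallest absorbing set of positive measure. Almost every orbit enters $C$.
\item {\rm(Exactness)} $\|P^nf\|_{L^1}\to0$ for every $f\in L^1$ with $\int f\,d\lam=0$.
\item {\rm(Pointwise dual ergodicity)} There are constants $R_n\to\infty$ such that, for every $f\in L^1$ vanishing outside $C$,
\[
\frac1{R_n}\sum_{k=0}^{n-1}P^kf\to h\int f\,d\lam\quad\text{almost everywhere.}
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm2}
Under {\rm(H1)}, the case {\rm(R)} occurs if and only if $\chi\ge0$. In the two-branch class, {\rm(R)} always occurs and $\mu$ is equivalent to $\lam$. In that class, $h$ is bounded away from zero if and only if $\nu\{\tau_\om'(\frac12-)<\infty\}>0$.
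\end{theorem}

\begin{remark}
(I) A finite non-increasing density is bounded outside each neighborhood of $0$. Hence these two theorems contain all the conclusions of \cite[Theorem 3.1]{IT}, without (B) and with the optimal replacement for (A).

(II) The criterion $\chi\ge0$ fails without (H1). Let $\om\in(0,\frac12]$ satisfy $\nu\{\om\le2^{-t}\}=t^{-1/2}$ for $t\ge1$. Let $T_\om x=2x$ on $(0,\om)$, and let $T_\om$ map $(\om,1)$ affinely onto $(0,\om)$. Then $\chi=\log2$. Since $T_\om x\le2\min\{x,\om\}$, we have $m\{x_n>2^{-k}\}\le\prod_{j=1}^n(1-(j+k)^{-1/2})$. This is summable in $n$ for each $k\ge1$, so (T) holds.
\end{remark}

For the next two theorems assume (H1) and $\chi\ge0$. We define
\begin{gather*}
J(x)=\E\sum_{i\ge1}\mu\big((a_{\om,i},\psi_{\om,i}(x))\big),\qquad
G(x)=\E\sum_{i\ge1}\lam\big((a_{\om,i},\psi_{\om,i}(x))\cap C\big),\\
D(x)=x-\E\,\psi_\om(x),\qquad
\theta(x)=\sup\left\{t\ge0:\E\left[(\psi_\om(x)/x)^t\right]\le1\right\}.
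\end{gather*}
Thus $J(x)$ is the mass sent into $(0,x)$ by the branches other than the first. The function $G$ is its counterpart for the Lebesgue measure, and it is determined directly by the maps. Consider the following condition.
\begin{enumerate}
\item[(H2)] For some $c'<c$, almost surely no non-empty $I_{\om,i}$ has its left endpoint in $(c',c)$.
\end{enumerate}
It holds whenever only finitely many partition points occur, and so in the two-branch class. We show in Lemma \ref{flux} that \emph{under {\rm(H2)} we have $J\approx G$ on $(0,1]$}. In that case $J$ can be replaced by $G$ below, up to constant factors.

\begin{theorem}\label{Thm3}
Assume {\rm(H1)} and $\chi\ge0$.
\begin{enumerate}[\rm(i)]
\item If $\kappa_\om\ge1$ almost surely, then $D>0$ on $(0,1]$ and
\[
\frac{J(y)}{D(y)}\le h(x)\le\frac{J(x)}{D(x)}
\qquad\text{whenever }0<x<b\text{ and }\esssup_\om\tau_\om(x)\le y\le1.
\]
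The choice $y=x/b$ is always allowed.
\item If $1<\E\,\kappa_\om^{-p}<\infty$ for some $p>0$, then for every sufficiently small $x_*>0$,
\[
h(x)\approx\frac1x\int_x^{x_*}J(y)\,w(x,y)\,\frac{dy}{y},
\qquad\text{where }w(x,y)=\exp\left(-\int_x^y\theta(z)\,\frac{dz}{z}\right).
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{Thm4}
Assume {\rm(H1)} and $\chi\ge0$. Then
\begin{equation}\label{kac}
\mu((0,x))=\sum_{n\ge0}\E\,J(\Psi_n(x))\qquad(0<x\le1).
\end{equation}
Moreover, the following hold.
\begin{enumerate}[\rm(i)]
\item If $\kappa_\om\ge1$ almost surely, then $\mu$ is finite if and only if $\int_0^1J(x)/D(x)\,dx<\infty$.
\item If $\chi>0$, then $\mu$ is finite if and only if $\int_0^1J(x)/x\,dx<\infty$.
\item If $\chi=0$, $\nu\{\kappa_\om\ne1\}>0$ and $\E\,\kappa_\om^{-p}<\infty$ for some $p>0$, then $\mu$ is finite if and only if, for small $x_*$,
\[
\iint_{0<x<y<x_*}J(y)\,w(x,y)\,\frac{dx\,dy}{xy}<\infty.
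\]
\item If $\chi=0$, $\nu\{\kappa_\om\ne1\}>0$ and $\int_0^b\E\log\frac{\tau_\om(x)}{\kappa_\om x}\,\frac{dx}x<\infty$, then $\mu$ is infinite.
\end{enumerate}
\end{theorem}

\begin{remark}
(I) Part (i) gives the test \eqref{test} for the whole two-branch class. Parts (i)--(iii) decide finiteness for every finite family of maps with finitely many branches. One case is not covered by (i)--(iv): $\chi=0$, all negative moments of $\kappa_\om$ are infinite, and the integral in (iv) diverges. There we have no integral test, only the criterion \eqref{kac}, which is a form of Kac's formula.

(II) Under (H1) and $\chi\ge0$, the density $h$ is bounded if and only if $\E\,\kappa_\om^{-1}<1$ and $J(x)\lesssim x$. Sufficiency follows from \eqref{kac} and $\Psi_n(x)\le x/K_n$. Conversely, let $h$ be bounded. Dividing $\mu((0,x))=\E\,\mu((0,\psi_\om(x)))+J(x)$ by $x$ and letting $x\to0$ gives $h(0+)=h(0+)\E\,\kappa_\om^{-1}+J'(0)$. Here $J'(0)>0$, since $J$ is positive and concave by Lemma \ref{flux}. So the condition $\E\,\kappa_\om^{-1}<1$ of \cite{CL} is necessary for a bounded density.
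\end{remark}

We use two classical theorems from \cite[\S\S3.1--3.3]{Kre}. Let $Q$ be a Markov operator on $L^1$ of a finite measure space, and let $C_Q=\{\sum_nQ^n1=\infty\}$.
\begin{itemize}
\item (Hopf) $Q$ preserves the functions which vanish outside $C_Q$. For integrable $g\ge0$ we have $\sum_nQ^ng=\infty$ almost everywhere on $C_Q\cap\{g>0\}$.
\item (Chacon--Ornstein) If $Q$ is conservative and ergodic and $f$ is integrable, then $\sum_{k<n}Q^kf\big/\sum_{k<n}Q^k1\to\int f\big/\int1$ almost everywhere.
\end{itemize}
By Lemma \ref{cone}, $U=\sum_nP^n1$ is non-increasing. We now \emph{define}
\[
c=\sup\big(\{x:U(x)=\infty\}\cup\{0\}\big),\qquad C=(0,c),\qquad\hC=\Omega^{\N}\times C.
\]

\begin{lemma}\label{rec}
If $c=0$, then {\rm(T)} holds. If $c>0$, then $C$ is absorbing, almost every orbit enters $C$, and every function $\varphi\ge0$ on $\Omega^\N\times X$ satisfies
\begin{equation}\label{poincare}
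\limsup_{n\to\infty}\varphi\circ\hT^n\ge\varphi\quad\text{almost everywhere on }\hC.
\end{equation}
\end{lemma}

\begin{proof}
For $c<t<1$ we have $\sum_nm\{x_n>t\}=\int_t^1U\,d\lam\le U(t)<\infty$. If $c=0$, the Borel--Cantelli lemma gives (T).

Let $c>0$. By Hopf's theorem $C$ is absorbing. Suppose $c<1$. The probability density $P^n1$ is non-increasing, so it is at most $1/c$ on $[c,1)$. Hence $m\{x_n\ge c\}\le(t-c)/c+m\{x_n>t\}$. Letting $n\to\infty$ and then $t\downarrow c$ shows that almost every orbit enters $C$. For $c=1$ this is trivial.

Let $A\subset\hC$, and let $W$ be the set of points of $A$ which never return to $A$. Let $Q$ be the transfer operator of $\hT$, so that $C_Q=\hC$. Then
\[
\int_W\sum_{n\ge0}Q^n1_W\,dm=\sum_{n\ge0}m(W\cap\hT^{-n}W)=m(W)<\infty,
\]
and Hopf's theorem forces $m(W)=0$. Taking $A=\hC\cap\{\varphi>t\}$ for rational $t$ gives \eqref{poincare}.
\end{proof}

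\begin{lemma}\label{shrink}
Suppose $c>0$.
\begin{enumerate}[\rm(i)]
\item With positive probability, some non-empty $I_{\om,i}$ has $0<a_{\om,i}<c$.
\item For almost every $(\bom,x)$ there are $l_n\in[0,x)$ with $l_n\to x$ such that $T_{\bom}^n$ is a convex increasing bijection from $(l_n,x]$ onto $(0,x_n]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Otherwise $C\subset I_{\om,0}$ almost surely. Since $C$ is absorbing, convexity gives $T_\om x\le x$ on $C$, so orbits in $C$ are non-increasing. By \eqref{poincare} with $\varphi(\bom,x)=x$, almost all of them are constant. This contradicts the condition (3).

(ii) Let $V$ be the set of $(\bom,x)$ with $x_n\in I_{\om_{n+1},0}$ for all $n\ge0$. We first show that $m(V)=0$. We have $\hT V\subset V$, and each section $V_{\bom}$ is either empty or an interval with left endpoint $0$. If $V_{\bom}$ is non-empty, so is $V_{\sigma\bom}$. Suppose $m(V)>0$. By ergodicity of $\sigma$, almost every section is then non-empty. Take $\om_1$ and $i$ as in (i), and $x\in C$ slightly to the right of $a_{\om_1,i}$. Then $(\bom,x)\notin V$ and $\hT(\bom,x)\in V$. So a subset of $\hC\setminus V$ of positive measure never returns to $\hC\setminus V$, contrary to \eqref{poincare}.

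Let $e_k$ be the left endpoint of the interval $I_{\om_{k+1},i}$ containing $x_k$. Then $e_k=e_0\circ\hT^k$. Since $\bigcup_k\hT^{-k}V$ is null, almost every orbit has $e_k>0$ for infinitely many $k$, and so for some $k$ with $x_k\in C$. By \eqref{poincare}, $\limsup_ke_k>0$ almost everywhere.

Let $\phi_k:[0,x_{k+1}]\to[e_k,x_k]$ be the inverse of the branch applied to $x_k$. It is a concave increasing bijection, so
\[
1-\frac{\phi_k(z)}{x_k}\le\left(1-\frac{e_k}{x_k}\right)\left(1-\frac z{x_{k+1}}\right)\qquad(0\le z\le x_{k+1}).
\]
The composition $\phi_0\circ\cdots\circ\phi_{n-1}$ is a concave increasing bijection from $[0,x_n]$ onto an interval $[l_n,x]$. Its inverse on $(l_n,x]$ is $T^n_{\bom}$. Iterating the inequality gives $1-l_n/x\le\prod_{k<n}(1-e_k)\to0$.
\end{proof}

The next lemma is the key step. Its use of the adjoint operator follows Lin \cite{Lin}. The comparison of two consecutive iterates is in the spirit of the exactness criterion of Miernowski and Nogueira \cite{MN}.

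\begin{lemma}\label{exact}
If $c>0$, then $\|P^nf\|_{L^1}\to0$ for every $f\in L^1$ with $\int f\,d\lam=0$.
\end{lemma}

\begin{proof}
Let $g_n$ be the sign of $P^nf$. Choose $n_j\to\infty$ such that, for every $k\ge0$, the sequence $(P^*)^{n_j-k}g_{n_j}$ has a weak$^*$ limit $u_k\in L^\infty$. Then
\begin{equation}\label{harm}
|u_k|\le1,\qquad u_k=P^*u_{k+1}\qquad(k\ge0),
\end{equation}
and the non-increasing sequence $\|P^nf\|_{L^1}$ tends to $\int fu_0\,d\lam$. So it suffices to show that $u_0$ is constant for every sequence satisfying \eqref{harm}.

By \eqref{harm}, $u_n(x_n)$ is a bounded martingale under $m$. Let $Z$ be its limit, so that $u_0(x)=\E\,Z(\cdot,x)$. We claim that
\begin{equation}\label{spread}
\frac1{x_n}\int_0^{x_n}|u_n(z)-Z(\bom,x)|\,dz\to0\quad\text{for almost every }(\bom,x).
\end{equation}
Put $W_N=\sup_{n\ge N}|u_n(x_n)-Z|$, which tends to $0$ almost everywhere. By Fubini's theorem, for almost every $(\bom,x)$ the point $x$ is a Lebesgue point of $Z(\bom,\cdot)$ and of every $W_N(\bom,\cdot)$. Fix such a point at which Lemma \ref{shrink}(ii) also holds and $W_N\to0$. Put
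\[
v_N(y)=W_N(\bom,y)+|Z(\bom,y)-Z(\bom,x)|.
\]
For $n\ge N$ and almost every $y$ we have $|u_n(T^n_{\bom}y)-Z(\bom,x)|\le v_N(y)$. On $(l_n,x)$ the derivative $(T^n_{\bom})'$ is non-decreasing and has integral $x_n$. Its superlevel sets are therefore intervals with right endpoint $x$. Substituting $z=T^n_{\bom}y$ and integrating over the levels, we bound the left side of \eqref{spread} by
\[
\frac1{x_n}\int_{l_n}^xv_N(y)\,(T^n_{\bom})'(y)\,dy
\le\sup_{l_n\le t<x}\frac1{x-t}\int_t^xv_N(y)\,dy.
\]
As $n\to\infty$, the right side tends to $W_N(\bom,x)$ because $l_n\to x$. Letting $N\to\infty$ proves \eqref{spread}.

The shifted sequence $(u_{n+1})$ also satisfies \eqref{harm}. Let $Z'=\lim_nu_{n+1}(x_n)$. Applying \eqref{spread} to both sequences gives
\[
\int_0^{x_n}|u_{n+1}(z)-Z'|\,dz\to0,\qquad\int_0^{x_{n+1}}|u_{n+1}(z)-Z|\,dz\to0.
\]
Hence $|Z-Z'|\min\{x_n,x_{n+1}\}\to0$. By Lemma \ref{rec} with $\varphi=\min\{x_0,x_1\}$, we have $\limsup_n\min\{x_n,x_{n+1}\}>0$ almost everywhere. Thus $Z=Z'$, and so $u_0=u_1$. The same argument for all shifts gives $u_n=u_0$ for all $n$.

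Now \eqref{spread} and $\limsup_nx_n>0$ show that, for almost every $(\bom,x)$, the function $u_0$ equals $Z(\bom,x)$ almost everywhere on some interval $(0,\delta)$. At most one number has this property. So $Z$ is constant, and hence $u_0$ is constant.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm1}]
The alternatives exclude each other by the definition of conservativity. If $c=0$, Lemma \ref{rec} gives (T). Assume $c>0$. Then (c) is Lemma \ref{exact}.

\emph{Step 1: absorbing sets.} Let $A$ be absorbing with $\lam(A)>0$. By (c) with $f=1-1_A/\lam(A)$, we have $m\{x_n\notin A\}\to0$. So almost every orbit eventually stays in $A$, and \eqref{poincare} gives $\lam(C\setminus A)=0$. In particular, $P$ is conservative and ergodic on $C$.

\emph{Step 2: subinvariant functions.} Suppose that $0\le g<\infty$, that $g$ vanishes outside $C$ and that $Pg\le g$. Then $\sum_{k<n}P^k(g-Pg)\le g$ for all $n$. Hopf's theorem, applied to $\min\{1,g-Pg\}$, gives $Pg=g$. By Step 1, either $g=0$ almost everywhere or $g>0$ almost everywhere on $C$.

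\emph{Step 3: existence.} We use the classical construction by ratio limits. The function $S_n=\sum_{k<n}P^k1_C\in\mathcal D$ is finite, vanishes outside $C$ and tends to $\infty$ on $C$. The Chacon--Ornstein theorem for $f=P^j1_C$ shows that almost every $y\in C$ satisfies
\begin{equation}\label{ratio}
S_{n+j}(y)/S_n(y)\to1\quad\text{for every }j.
\end{equation}
Fix such a $y$ and any $x\in C$. The set where $\sum_jP^j1_{(0,x)}>0$ is an absorbing interval, so it contains $C$ by Step 1. Choose $j$ with $P^j1_{(0,x)}(y)>0$. Since $S_n\ge S_n(x)1_{(0,x)}$,
\[
S_{n+j}(y)\ge P^jS_n(y)\ge S_n(x)\,P^j1_{(0,x)}(y).
\]
Therefore $\sup_nS_n(x)/S_n(y)<\infty$. By monotonicity this holds for all $x,y\in C$.

Put $R_n=\int_{c/3}^{2c/3}S_n\,d\lam$. The non-increasing functions $S_n/R_n$ are bounded at each point. By Helly's theorem, every subsequence has a further subsequence converging pointwise to a finite non-increasing function $h$. This limit vanishes outside $C$, and $\int_{c/3}^{2c/3}h\,d\lam=1$. Along that subsequence, Fatou's lemma and \eqref{ratio} give $Ph\le\liminf S_{n+1}/R_n=h$ almost everywhere. By Step 2, $Ph=h$ and $h>0$ on $C$. Taking the right-continuous version, and using Step 1 and Lemma \ref{rec}, we obtain (R) and (b).

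\emph{Step 4: uniqueness.} Let $0\le g<\infty$ and $Pg=g$. For $t>0$, Step 2 shows that $\min\{g,th\}$ is invariant. Hence $(th-g)^+$ is invariant, and it is either zero almost everywhere or positive almost everywhere on $C$. As $t$ is arbitrary, $g=t_0h$ on $C$ for some $t_0\ge0$. The invariant function $g-t_0h\ge0$ vanishes on $C$, so it is zero by Step 1. This proves (a).

All the limits in Step 3 therefore agree almost everywhere. Being monotone, they agree at every continuity point of $h$. So $S_n/R_n\to h$ almost everywhere, and the Chacon--Ornstein theorem gives (d).
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm2}]
Suppose $\chi<0$. The ratio $k_\om=\tau_\om(\delta)/\delta\le1/b$ decreases to $\kappa_\om$ as $\delta\downarrow0$. So $\E\log k_\om<0$ for some $\delta\in(0,b)$, and then $k_{\om_1}\cdots k_{\om_n}\to0$ almost surely. If $x\sup_{n\ge0}k_{\om_1}\cdots k_{\om_n}<\delta$, convexity and induction give $x_n\le k_{\om_1}\cdots k_{\om_n}x\to0$. This happens on a set of positive measure. By Lemma \ref{rec} we must have $c=0$, so (T) holds.

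Suppose that $\chi\ge0$ and (T) holds. Almost every orbit eventually stays in $(0,b)$, where $x_{n+1}\ge\kappa_{\om_{n+1}}x_n$. Hence $\log K_n\to-\infty$ almost surely. For $\chi>0$ this contradicts the law of large numbers. For $\chi=0$ it contradicts the Chung--Fuchs theorem, which says that a random walk with integrable centered steps is recurrent \cite{Du}. Thus (R) holds.

In the two-branch class we have $\kappa_\om\ge1$, so (R) holds. No interval $(0,t)$ with $0<t<1$ is absorbing, so $c=1$. The identity $h=Ph$ holds at every $x\in(0,1)$, and we let $x\uparrow1$ in it. The terms of \eqref{P} are non-increasing in $x$, so dominated convergence gives
\[
h(1-)=h(\tfrac12-)\,\E\frac1{\tau_\om'(\frac12-)}+h(1-)\,\E\,\psi_{\om,1}'(1-).
\]
By concavity $\psi_{\om,1}'(1-)\le\frac12$. Hence $\inf h=h(1-)$ is positive exactly when the first expectation is positive.
\end{proof}

For the rest of this section we assume (H1) and $\chi\ge0$, and we put $H(x)=\mu((x,1))$. This is finite for $x>0$. Integrals $\int_u^v$ are oriented.

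\begin{lemma}\label{flux}
The function $J$ is bounded, continuous, non-decreasing and concave, with $J(0)=0$ and $J>0$ on $(0,1]$. It satisfies
\begin{equation}\label{balance}
\E\int_{\psi_\om(x)}^xh(y)\,dy=\E\,H(\psi_\om(x))-H(x)=J(x)\qquad(0<x\le1).
\end{equation}
Under {\rm(H2)}, $J\approx G$ on $(0,1]$.
\end{lemma}

\begin{proof}
For each $\om$, the intervals in the definition of $J$ are disjoint subsets of $(b,1)$. So $J\le H(b)$ and $J\le h(b)G$. Each term is continuous, non-decreasing and concave in $x$, and vanishes at $0$. These properties pass to $J$ by dominated convergence. Positivity follows from Lemma \ref{shrink}(i).

Modulo null sets,
\[
T_\om^{-1}(x,1)=(\psi_\om(x),1)\setminus\bigcup_{i\ge1}(a_{\om,i},\psi_{\om,i}(x)).
\]
The invariance of $\mu$ now gives \eqref{balance}.

Under (H2), put $c''=(c+c')/2$. For an interval $I$ with left endpoint at most $c'$, at least half of $I\cap C$ lies in $(0,c'')$. Hence $J\ge\frac12h(c'')G$.
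\end{proof}

When the left branch is not random, \eqref{balance} reads $\mu((\psi(x),x))=J(x)$ in the two-branch class. This is an exact form of the estimate in \cite[Theorem 3.2]{IT}.

\begin{proof}[Proof of Theorem \ref{Thm3}\,{\rm(i)}]
By \eqref{lin}, $\psi_\om(x)\le x$ for all $x$. If $D(x)=0$ for some $x>0$, then $\psi_\om(x)=x$ almost surely. Concavity then makes $\psi_\om$ the identity on $[0,x]$, contrary to the condition (3). So $D>0$. Since $h$ is non-increasing, \eqref{balance} gives $J(x)\ge h(x)D(x)$. For $y$ as in the statement we have $\psi_\om(y)\ge x$ almost surely, and \eqref{balance} gives $J(y)\le h(x)D(y)$.
\end{proof}

The function $\theta$ is a position-dependent Cram\'er exponent. Such exponents are familiar from the study of stationary laws of asymptotically homogeneous Markov chains; see \cite{DKW}. Here convexity makes the jumps monotone in the position, so no rate of convergence has to be assumed.

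\begin{proof}[Proof of Theorem \ref{Thm3}\,{\rm(ii)}]
We use the variable $s=\log(1/x)$ and put $B=\log(1/b)$. For $s>0$ let
\[
\rho(s)=e^{-s}h(e^{-s}),\qquad\xi_\om(s)=\log\frac{e^{-s}}{\psi_\om(e^{-s})},
\]
and let $\rho=0$ on $(-\infty,0]$. By concavity, $\xi_\om(s)\le B$ and $\xi_\om(s)$ decreases to $\log\kappa_\om$ as $s\to\infty$. The function $s+\xi_\om(s)$ is non-negative and non-decreasing, so $\xi_\om$ is $1$-Lipschitz. The identity \eqref{balance} becomes
\begin{equation}\label{balance2}
\E\int_s^{s+\xi_\om(s)}\rho(v)\,dv=J(e^{-s}).
\end{equation}
Since $\E\,\kappa_\om^{-p}>1$, we have $\nu\{\kappa_\om<1\}>0$. As $\chi\ge0$, there is $\eta>0$ with $\nu\{\log\kappa_\om\ge\eta\}\ge\eta$.

\emph{Step 1: a priori bounds.} Keeping only first branches in $h=P^nh$ gives $h(x)\ge\E[h(\Psi_n(x))\Psi_n'(x)]$. We have $\Psi_n(x)\le x/K_n$, and $\Psi_n'(x)$ increases to $1/K_n$ as $x\downarrow0$. Hence, for every $n\ge1$ and every real $\ell$,
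\begin{equation}\label{harnack}
\liminf_{x\to0}\frac{h(x)}{h(e^\ell x)}\ge\E\left[K_n^{-1};K_n^{-1}\le e^\ell\right].
\end{equation}
The right side is positive for $n=1$ and $\ell=-\eta$. Together with the monotonicity of $h$, this shows that
\begin{equation}\label{doubling}
\rho(s+v)\approx\rho(s)\quad\text{as }s\to\infty,\text{ uniformly for }v\text{ in bounded sets.}
\end{equation}

Next choose $\delta>0$ with $\zeta=\E[\kappa_\om^{-p};\kappa_\om\ge\delta]>1$. On the event that $\kappa_{\om_1},\dots,\kappa_{\om_n}\ge\delta$, the integral of $K_n^{-p}$ is $\zeta^n$, while $\log K_n$ lies in a fixed interval of length $O(n)$. So for large $n$ there is an integer $\ell$ with
\[
\Prob\left\{e^{\ell-1}<K_n^{-1}\le e^\ell\right\}\ge3e^{-p\ell}.
\]
Necessarily $\ell>0$. For these $n$ and $\ell$, the right side of \eqref{harnack} exceeds $e^{(1-p)\ell}$. Hence $\rho(s-\ell)\le e^{p\ell}\rho(s)$ for all large $s$. We iterate this and use \eqref{doubling}. Since $\rho$ is bounded on each half-line $(-\infty,s_1]$ and positive for large arguments, we obtain for all large $s$
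\begin{equation}\label{apriori}
\rho(s+v)\le Me^{-pv}\rho(s)\qquad(v\le B).
\end{equation}

\emph{Step 2: the exponent.} The function $\gamma(s)=\E\,e^{-p\xi_\om(s)}$ is Lipschitz and increases to $\E\,\kappa_\om^{-p}$. Fix $s_0$ so large that, for $s\ge s_0$, we have $\gamma(s)>1$, $\rho(s)>0$, \eqref{apriori}, and \eqref{doubling} for $|v|\le B$. Put $x_*=e^{-s_0}$. Define
\[
q_t(u)=\int_0^ue^{-tv}\,dv,\qquad\Lambda(s,t)=\E\,q_t(\xi_\om(s)),
\]
so that $\E\,e^{-t\xi_\om(s)}=1-t\Lambda(s,t)$. For $s\ge s_0$ we have $\Lambda(s,0)\ge\chi\ge0>\Lambda(s,p)$. Also $\partial_tq_t(u)\le0$ for all $u$, so
\begin{equation}\label{slope}
-\partial_t\Lambda(s,t)\ge\eta\int_0^\eta ve^{-tv}\,dv>0.
\end{equation}
Thus $\Lambda(s,\cdot)$ has a unique zero $\vartheta(s)$ in $[0,\infty)$, and $\vartheta(s)=\theta(e^{-s})$. Since $\Lambda$ is non-increasing in $s$, we have $\vartheta(s)\le p_0:=\vartheta(s_0)<p$.

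For given $r,r'\ge s_0$, the difference $\xi_\om(r)-\xi_\om(r')$ does not change sign with $\om$. Therefore
\begin{equation}\label{variation}
\E\left|\int_{\xi_\om(r')}^{\xi_\om(r)}e^{-pu}\,du\right|=\frac{|\gamma(r)-\gamma(r')|}p.
\end{equation}
We have $e^{-tu}\le e^{pB}e^{-pu}$ for $u\le B$ and $0\le t\le p$. So $|\Lambda(r,t)-\Lambda(r',t)|\le M|\gamma(r)-\gamma(r')|$ for these $t$. By \eqref{slope},
\begin{equation}\label{thetavar}
|\vartheta(r)-\vartheta(r')|\le M|\gamma(r)-\gamma(r')|.
\end{equation}

\emph{Step 3: a local average of $\rho$.} For $s,r\ge s_0$, $u\le B$ and $0\le t\le p_0$, put
\[
\Gamma(s,u,t)=\int_0^uq_t(u-v)\rho(s+v)\,dv\ge0,\qquad A(s,r)=\E\,\Gamma(s,\xi_\om(r),\vartheta(r)).
\]
Since $p_0<p$, the integrals of $|q_t(z)|$, $q_t'(z)$ and $|\partial_tq_t(z)|$ against $e^{pz}dz$ over $(-\infty,B]$ are bounded uniformly in $t$. By \eqref{apriori} and the substitution $z=u-v$,
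\[
\Gamma+|\partial_u\Gamma|+|\partial_t\Gamma|\le Me^{-pu}\rho(s).
\]
With \eqref{variation} and \eqref{thetavar}, this yields $A(s,r)\le M\rho(s)$ and
\begin{equation}\label{Avar}
|A(s,r)-A(s,r')|\le M\rho(s)\,|\gamma(r)-\gamma(r')|.
\end{equation}
Restricting the expectation to $\{\log\kappa_\om\ge\eta\}$ and using \eqref{doubling} gives $A(s,r)\ge\rho(s)/M$. So $\bar A(s)=A(s,s)$ satisfies $\bar A\approx\rho$ on $[s_0,\infty)$.

\emph{Step 4: a differential equation.} Write $\Gamma=\int_s^{s+u}q_t(s+u-v)\rho(v)\,dv$. This is locally Lipschitz in $s$. Since $q_t(0)=0$ and $q_t'=1-tq_t$,
\[
\partial_s\Gamma=-q_t(u)\rho(s)+\int_s^{s+u}\rho(v)\,dv-t\,\Gamma\quad\text{for almost every }s.
\]
Put $u=\xi_\om(r)\in[-r,B]$ and $t=\vartheta(r)$, integrate in $s$, and take expectations. The first term disappears because $\Lambda(r,\vartheta(r))=0$. The other terms are continuous in $s$. So $A(\cdot,r)$ is $C^1$, with
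\[
\partial_sA(s,r)=\E\int_s^{s+\xi_\om(r)}\rho(v)\,dv-\vartheta(r)A(s,r).
\]
By this formula and \eqref{Avar}, $\bar A$ is locally Lipschitz. Taking $r=s$ and using \eqref{balance2}, \eqref{Avar} and $\rho\approx\bar A$, we get for almost every $s\ge s_0$
\[
\bar A'(s)=J(e^{-s})-\big(\vartheta(s)+\epsilon(s)\big)\bar A(s),\qquad|\epsilon(s)|\le M\gamma'(s).
\]
Since $\gamma$ is bounded, $\epsilon$ is integrable on $[s_0,\infty)$. Solving the linear equation gives
\[
\rho(s)\approx\exp\left(-\int_{s_0}^s\vartheta\right)+\int_{s_0}^sJ(e^{-r})\exp\left(-\int_r^s\vartheta\right)dr.
\]
For $s\ge s_0+1$, the second term is at least $J(e^{-s_0-1})$ times the first. Returning to the variable $x$ completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm4}]
By \eqref{balance} and independence,
\[
\E\,H(\Psi_n(x))=H(x)+\sum_{k<n}\E\,J(\Psi_k(x)).
\]
Since $H\le\mu(X)$, the series in \eqref{kac} is at most $\mu((0,x))$. If it diverges, \eqref{kac} follows. If it converges, then $\Psi_n(x)\to0$ almost surely, because $J$ is positive and non-decreasing. Fatou's lemma then gives the reverse inequality.

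(i) Integrate the bounds of Theorem \ref{Thm3}(i) with $y=x/b$.

(ii) By \eqref{balance} and \eqref{lin}, $J(x)\le\mu((bx,x))$. Hence $\int_0^1J(x)/x\,dx\le\mu(X)\log(1/b)$. For the converse, let $0<x\le1$ and $N_x=\min\{k\ge1:K_k>1/x\}$. We have $K_k\le1/(bx)$ for $k\le N_x$. Wald's identity for the stopping times $\min\{N_x,n\}$ gives $\chi\,\E N_x\le\log(1/(bx))$. Since $\Psi_n(1)\le\Psi_k(1)\le1/K_k$ for $k\le n$, the inequality $\Psi_n(1)\ge x$ implies $N_x>n$. By \eqref{kac},
\[
\mu(X)=\int_0^1\sum_{n\ge0}\Prob\{\Psi_n(1)\ge x\}\,dJ(x)
\le\frac1\chi\left(J(1)\log\frac1b+\int_0^1\frac{J(x)}x\,dx\right).
\]

(iii) Jensen's inequality gives $\E\,\kappa_\om^{-p}>1$. Now integrate the estimate of Theorem \ref{Thm3}(ii).

(iv) Put $\vep(y)=\E\log(\tau_\om(y)/(\kappa_\om y))$, which is non-negative and non-decreasing on $(0,b)$. Choose $\eta>0$ with $\eta'=\E(\log\kappa_\om-\eta)^+>0$. Suppose that $\mu$ is finite. Fix $y\in(0,b)$ and let $g(x)=\log^+(y/x)$. For $x\ge y$ we have $g(T_\om x)-g(x)\ge0$. For $x<y$, using $\chi=0$,
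\[
\E\,g(T_\om x)-g(x)\ge\E(g(x)-\log\kappa_\om)^+-g(x)-\vep(y)=\E(\log\kappa_\om-g(x))^+-\vep(y).
\]
Let $g_N=\min\{g,N\}$. The functions $g_N(T_\om x)-g_N(x)$ are at least $\log b$, and their integrals with respect to $\nu\times\mu$ vanish. By Fatou's lemma,
\[
0\ge\int\big(\E\,g(T_\om x)-g(x)\big)\,d\mu(x)\ge\eta'\mu((e^{-\eta}y,y))-\vep(y)\,\mu((0,y)).
\]
Thus $\mu((0,e^{-\eta}y))\ge(1-\vep(y)/\eta')\,\mu((0,y))$. The hypothesis gives $\sum_k\vep(e^{-k\eta}y)<\infty$. Starting from a small $y$ and iterating, we find $\inf_k\mu((0,e^{-k\eta}y))>0$. This is impossible for a finite measure.
\end{proof}

\section{Examples}\label{sec4}

All the examples have the partition $(0,\frac12)$, $(\frac12,1)$. So (H1) holds with $b=\frac12$, and (H2) holds in the case (R).

\subsection{Random LSV maps with a critical point and an arbitrary law}\label{ex1}
Let $\nu$ be any probability measure on the set of $\om=(\al,\beta)\in(0,\infty)\times[1,\infty)$, and let
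\[
T_\om x=\begin{cases}x(1+(2x)^\al)&x\in[0,\frac12],\\(2x-1)^\beta&x\in(\frac12,1].\end{cases}
\]
This family is studied in \cite[\S4.4]{IT} for independent parameters in compact sets. Put $\al_0=\essinf\al$, $N_1(x)=\E\,x^\al$ and $N_2(x)=\E\,x^{1/\beta}$.

\begin{proposition}
For every $\nu$, the case {\rm(R)} holds, $h$ is bounded away from zero, and
\[
h(x)\approx\frac{N_2(x)}{xN_1(x)}.
\]
If $\al_0>0$ and $\beta$ is bounded, then $h(x)\sim2^{-1-\al_0}h(\frac12)\,N_2(x)/(xN_1(x))$.
\end{proposition}

\begin{proof}
The first two claims follow from Theorem \ref{Thm2}. For $\vep>0$, the parameters $\al>\al_0+\vep$ contribute at most $x^{\al_0+\vep}=o(N_1(x))$ to $N_1(x)$. Hence $N_1(tx)\sim t^{\al_0}N_1(x)$ for each $t>0$. For the same reason $N_2$ is regularly varying. We have $G=N_2/2$ and $D(x)=\E[\psi_\om(x)(2\psi_\om(x))^\al]$. Since $x/2\le\psi_\om(x)\le x$, it follows that $D(x)\approx xN_1(x)$. Theorem \ref{Thm3}(i) with $y=2x$ gives the order of $h$.

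If $\al_0>0$, then $\psi_\om(x)\sim x\sim\tau_\om(x)$ uniformly for $\al\ge\al_0$, so $D(x)\sim2^{\al_0}xN_1(x)$. If $\beta$ is bounded, then $J\sim h(\frac12)N_2/2$ by right continuity of $h$. Apply Theorem \ref{Thm3}(i) with $y=(1+\vep)x$ and let $\vep\to0$.
\end{proof}

\begin{remark}
(I) The number $z=2\psi_\om(\frac12)$ satisfies $1-z=z^{\al+1}\le e^{-\al(1-z)}$. So $1-z\le(\log\al)/\al$ for $\al\ge e$. Thus (B) fails whenever $\E[\al/\log(2+\al)]=\infty$.

(II) Let $0<\al_0<1$ and $u,v>0$. Suppose that $\nu\{\al\le\al_0+t\}\approx t^u$ and $\nu\{1/\beta\le\al_0+t\}\approx t^v$ as $t\downarrow0$. Then $h(x)\approx x^{-1}(\log\frac1x)^{u-v}$, so $\mu$ is finite if and only if $v>u+1$. Comparison with a fixed left branch, as in \cite[Theorem 3.3]{IT}, cannot detect this threshold, since it does not see $u$.
\end{remark}

\subsection{Random maps with attracting left branches}
Let $T_\om x=\kappa_\om x$ on $[0,\frac12]$ and $T_\om x=(2x-1)^\beta$ on $(\frac12,1]$, with $\beta\ge1$ fixed. Suppose that $\kappa_\om$ takes values in a compact subset of $(0,2]$ and that $\nu\{\kappa_\om<1\}>0$.

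\begin{proposition}
If $\chi<0$, almost every orbit tends to $0$. If $\chi\ge0$, let $\theta_0\ge0$ be the largest solution of $\E\,\kappa_\om^{-\theta_0}=1$. Then $c=\frac12\esssup\kappa_\om$ and
\[
h(x)\approx\begin{cases}x^{\min\{\theta_0,1/\beta\}-1}&\text{if }\theta_0\ne1/\beta,\\x^{1/\beta-1}\log\frac1x&\text{if }\theta_0=1/\beta.\end{cases}
\]
\end{proposition}

\begin{proof}
The alternative is decided by Theorem \ref{Thm2}. If $\chi\ge0$, then $\nu\{\kappa_\om>1\}>0$. So $(0,t)$ is absorbing exactly when $t\ge\frac12\esssup\kappa_\om$. For small $x$ we have $\theta(x)=\theta_0$ and $G(x)=x^{1/\beta}/2$. Now apply Theorem \ref{Thm3}(ii) with a large $p$.
\end{proof}

\subsection{Random maps with zero exponent and a finite measure}
A zero exponent at a common fixed point is usually associated with the absence of a finite invariant measure away from that point; see for instance \cite{GH} for random diffeomorphisms. Theorem \ref{Thm4}(iv) confirms this under a Dini condition. The following $C^1$ example shows that the condition cannot be dropped.

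Fix $u\ge0$ and put $L(x)=10(1+u)+\log\frac1x$. The functions
\[
\phi_\pm(x)=x\exp\left(\mp\frac12-\frac u{L(x)}\right)
\]
have derivatives $e^{\mp1/2-u/L}(1-u/L^2)$. So they are increasing and concave on $(0,1]$, and $\phi_\pm(1)>\frac12$. Let $T_\pm=\phi_\pm^{-1}$ on $[0,\frac12]$ and $T_\pm x=2x-1$ on $(\frac12,1]$. Each map is chosen with probability $\frac12$. Then $\kappa_\pm=e^{\pm1/2}$ and $\chi=0$.

\begin{proposition}
We have $h(x)\approx x^{-1}(\log\frac1x)^{-8u}$. Hence $\mu$ is finite if and only if $u>\frac18$.
\end{proposition}

\begin{proof}
Since $T_+x>x$ on $(0,\frac12]$, we have $c>\frac12$, and $G(x)=x/2$ for small $x$. For small $x$, $\theta(x)$ is the largest solution of $\cosh(\theta/2)=e^{\theta u/L(x)}$. Hence $\theta=8u/L+O(L^{-3})$, and $w(x,y)\approx(L(y)/L(x))^{8u}$ for $0<x<y<x_*$. Theorem \ref{Thm3}(ii) gives the claim.
\end{proof}

The threshold $u=\frac18$ agrees with Lamperti's criterion \cite{La} for positive recurrence of a Markov chain with drift $-u/s$ and variance $\frac14$.

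\subsection{Counterexample to a pointwise lower bound}
Theorem \ref{Thm3}(i) gives $h\approx J/D$ whenever $D(2x)\lesssim D(x)$. We show that $h\approx J/D$ is false in general. So one cannot take $y=x$ in the lower bound, even at the cost of a constant.

For $k\ge1$, let $t_k=4^{-k}$ and $d_k=1/(2(1-t_k))\in(\frac12,\frac23]$. Let the left branch of $T_k$ be the inverse of $\psi_k(x)=x-d_k(x-t_k)^+$, and let the right branch be $2x-1$. Choose $T_k$ with probability $p_k$ proportional to $1/k!$. Then $\bar p_k=\sum_{j>k}p_j=o(p_k)$.

Here $\kappa_k=1$, $c=1$ and $J(x)\approx x$. Both $D(t_k)$ and $D(t_k/2)$ are comparable to $\bar p_kt_k$. So $J(t_k)/D(t_k)\approx1/\bar p_k$, and Theorem \ref{Thm3}(i) gives $h(t_k/2)\lesssim1/\bar p_k$. Now evaluate $h=Ph$ at $t_k$. We have $\psi_j(t_k)=t_k$ for $j\le k$, $\psi_k'(t_k)=1-d_k$, and $\psi_j(t_k)\ge t_k/2$ for $j>k$. Also $\psi_j'\le1$ for all $j$. Hence
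\[
p_kd_k\,h(t_k)\le\bar p_k\,h(t_k/2)+h(\tfrac12)\lesssim1.
\]
Therefore $h(t_k)D(t_k)/J(t_k)\lesssim\bar p_k/p_k\to0$.

\end{document}
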